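\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{Gravitating vortons of arbitrary winding:\\ an existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vortons are spinning loops of superconducting string. As solutions of Witten's $U(1)\times U(1)$ theory they are known from numerical work, and only for the lowest values of the vortex winding number $k$. We prove that the global version of the theory possesses vortons with every $k$. The result holds for all couplings with a nonnegative potential and sufficiently strong repulsion between the two scalars, and for all azimuthal winding numbers above an explicit threshold. We first obtain the solutions in flat space, as local minima of the mass at fixed large charge $Q$. We then show that they give rise to exact, globally regular solutions of the Einstein equations for all sufficiently small values of the gravitational coupling. No assumption about zero modes is needed. In particular, more than $Q^{1/16}$ different gravitating solitons share the same charge and angular momentum.
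\end{abstract}

\section{Introduction}

A closed vortex line tends to contract. If a second field condenses in its core, the loop can carry charge and angular momentum, and these may hold it at a finite size. Davis and Shellard \cite{DS} proposed such objects, the vortons, within Witten's theory of superconducting strings \cite{Witten}. An axially symmetric vorton is labelled by two integers. The phase of the condensate $\sigma$ winds $n$ times along the loop, and the phase of the vortex field $\phi$ winds $k$ times around it.

What is known about vortons as solutions of the field equations comes from numerics. After simulations in a modified model \cite{LS}, stationary solutions of the global theory were found in \cite{RV,BS}. Gauged vortons were constructed in \cite{GRV}, with $k=1,2$ and $n\le 12$, and thin gauged vortons with much larger $n$ in \cite{BC,BCP}. These papers also give numerical evidence that some vortons are stable.

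Gravity was included by Kunz, Radu and Subagyo \cite{KRS}, whose work is our starting point. They solved the Einstein equations of the global model numerically, for $k=0$ (`semitopological' vortons) and for $k=1$ with $n\le6$. They also reported preliminary two-ring solutions. Their $k=1$ solutions cover a small neighbourhood of one point in the space of couplings. Later work has considered the linearized gravitational field of a thin loop \cite{lens}.

There are existence theorems for related objects, such as spinning solitons of a single scalar field \cite{BBR,BM} and skyrmion-type critical points of two-component Gross--Pitaevskii functionals \cite{LLW}. To our knowledge there is none for vortons with $k\neq0$ in Witten's model, even in flat space. Two difficulties stand in the way. First, $k$ is not a topological invariant: the ring can shrink through the symmetry axis, and the absolute minimum of the mass has $k=0$. Second, the usual continuation of a soliton to weak gravity \cite{KT,Bizon} assumes that the linearized equations have no zero modes, and this is not known for any vorton.

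The purpose of this work is to overcome both difficulties. We show that at large charge a twist of $\phi$ costs very little energy, while the barrier against untwisting stays finite. This gives flat space vortons with any $k$. We then eliminate the metric in a way that preserves the variational structure, so that local minimality can replace the absence of zero modes. The resulting gravitating vortons exist for unbounded $k$ and $n$, and on an unbounded, explicit set of couplings. The method does not reach the strong gravity effects found in \cite{KRS}.

Section 2 sets up the model and states the theorem. The flat space solutions are constructed in Section 3 and the gravitating ones in Section 4. Section 5 discusses what remains open. Two technical lemmas are proved in the Appendices.

\section{The model}

\subsection{The action and field equations}

We use the signature $(-+++)$ and the dimensionless variables of \cite{KRS}. The action is
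\begin{equation}
I=\int d^4x\sqrt{-g}\Big(\frac{R}{\alpha^2}-\partial_\mu\phi^*\partial^\mu\phi-\partial_\mu\sigma^*\partial^\mu\sigma-U\Big),
\end{equation}
where $\alpha^2=16\pi G\eta_\phi^2$, $\eta_\phi$ is the symmetry breaking scale, and
\begin{equation}
U=\tfrac14(|\phi|^2-1)^2+\tfrac14\beta_2|\sigma|^2(|\sigma|^2-2\beta_1^2)+\beta_3|\phi|^2|\sigma|^2 .
\end{equation}
The field equations are
\begin{gather}
R_{\mu\nu}=\alpha^2\Theta_{\mu\nu},\qquad
\Theta_{\mu\nu}=\mathrm{Re}\,(\partial_\mu\phi^*\partial_\nu\phi+\partial_\mu\sigma^*\partial_\nu\sigma)+\tfrac12Ug_{\mu\nu},\label{einstein}\\
\nabla^\mu\nabla_\mu\phi=\frac{\partial U}{\partial|\phi|^2}\,\phi,\qquad
\nabla^\mu\nabla_\mu\sigma=\frac{\partial U}{\partial|\sigma|^2}\,\sigma .\label{scalar}
\end{gather}
The stress-energy tensor is $T_{\mu\nu}=2\Theta_{\mu\nu}-g_{\mu\nu}\Theta^\lambda_\lambda$.

\subsection{The axially symmetric ansatz and boundary conditions}

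Spacetime is $\R\times\R^3$, and $(\rho,\varphi,z)$ are cylindrical coordinates on $\R^3$. For the scalars we take the ansatz of \cite{RV,KRS},
\begin{equation}\label{ansatz}
\phi=\phi(\rho,z)=\phi(\rho,-z)^*,\qquad \sigma=Se^{iwt},\qquad S=Z(\rho,z)e^{in\varphi},
\end{equation}
with $Z$ real and even in $z$. The metric is independent of $t$. It is invariant under rotations about the axis, under $z\to-z$, and under $(t,\varphi)\to(-t,-\varphi)$. We work with its Cartesian components, so that the axis needs no separate treatment.

These conditions single out the fixed points of a compact group of symmetries acting linearly on $(\phi-1,S,g)$. A critical point within the ansatz therefore solves the full equations \cite{Palais}. All function spaces below are restricted to the ansatz.

At infinity we require $\phi\to1$ and $S\to0$. We call the metric asymptotically flat if $g_{\mu\nu}-\eta_{\mu\nu}$ tends to zero and has square integrable first and second derivatives.

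If $\phi$ has no zero on the axis, its phase increases by $2\pi k$ as $z$ runs from $+\infty$ to $-\infty$. This defines the vortex winding $k$. It is the degree of $\phi$ on the boundary of the $(\rho,z)$ half-plane, so for $k\ne0$ the field $\phi$ vanishes on at least one circle around the axis. For odd $k$ one such circle lies in the plane $z=0$, since $\phi$ is real there and negative at the origin.

\subsection{Mass, angular momentum and charge}

With $j^\mu=2\,\mathrm{Im}(\sigma^*\partial^\mu\sigma)$, the Komar mass, the angular momentum and the Noether charge are
\begin{equation}\label{charges}
M=\int(T^\mu_\mu-2T^t_t)\sqrt{-g}\,d^3x,\qquad
J=-\int T^t_\varphi\sqrt{-g}\,d^3x,\qquad
Q=-\int j^t\sqrt{-g}\,d^3x .
\end{equation}
The ansatz gives $T^t_\varphi=nj^t$, and hence the familiar relation $J=nQ$.

\subsection{Input parameters and statement of the result}

We assume that the positive constants $\beta_i$ satisfy
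\begin{equation}\label{couplings}
4\beta_3^2>\beta_2,\qquad \beta_2\beta_1^4\le1 .
\end{equation}
The first condition is also imposed in \cite{KRS}. Given the first, the second is equivalent to $U\ge0$. Put
\begin{equation}
p=\sqrt{\beta_2},\qquad s=\frac{2\beta_3}{p}>1,\qquad \kappa=\beta_3-\frac p2>0,\qquad w_0^2=\frac{p-\beta_2\beta_1^2}{2}\ge0 .
\end{equation}
The potential can then be written as
\begin{equation}\label{W}
U=w_0^2|\sigma|^2+W,\qquad W=\tfrac14\big(|\phi|^2+p|\sigma|^2-1\big)^2+\kappa|\phi|^2|\sigma|^2 .
\end{equation}
The function $W$ vanishes only at $(|\phi|,|\sigma|)=(1,0)$ and $(0,p^{-1/2})$. Finally we define a threshold $n_*>0$ by
\begin{equation}\label{nstar}
n_*^2=p\,\inf_{q>s}\frac{q^2(q-1)}{(q+1)(q-s)} .
\end{equation}

\begin{theorem}
Assume \eqref{couplings} and let $n>n_*$ be an integer. There are constants $Q_0$ and $C$, depending only on $\beta_i$ and $n$, such that the following holds for every $Q\ge Q_0$ and every integer $0\le k\le Q^{1/16}$.

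(i) In flat space, \eqref{scalar} has a smooth solution of the form \eqref{ansatz} with charge $Q$, angular momentum $nQ$ and vortex winding $k$. It is a local minimum of the mass at fixed charge within the ansatz. Its frequency $w$ and mass $M_k$ obey
\begin{equation}\label{bounds}
0<w^2-w_0^2\le CQ^{-1/3},\qquad 0<M_k-M_0\le Ck^2Q^{-1/6}(\log Q)^{5/2}\quad(k\ge1).
\end{equation}

(ii) There is $\alpha_0=\alpha_0(\beta_i,n,Q)>0$ such that, for every $0<\alpha<\alpha_0$, the system \eqref{einstein}, \eqref{scalar} has a smooth, asymptotically flat solution on $\R\times\R^3$ of the form described in Section 2.2, with the same $Q$, $J$ and $k$. Its mass is finite and tends to $M_k$ as $\alpha\to0$.
\end{theorem}

The threshold is low for the couplings used in numerical work. The $k=1$ solutions of \cite{KRS} are centred on $(\beta_1,\beta_2,\beta_3)=(1,0.95,0.5)$. There $q=6/5$ gives $n_*^2<0.74$, so \emph{every} pair $k,n\ge1$ occurs. For the couplings $(1,0.97,0.54)$, also used in \cite{KRS}, $q=3/2$ gives $n_*^2<1.1$, and all $n\ge2$ are covered.

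\section{Solutions in flat space: nongravitating vortons}

\subsection{The heuristic construction and general features}

A vorton is usually pictured as a bent $\phi$-vortex filled with $\sigma$. At large charge it is more useful to exchange the roles of the two fields. The condensate then forms a large ball from which $\phi$ is expelled, as for a thin-wall Q-ball \cite{Coleman}. Indeed, the vortons of large charge in \cite{GRV} are nearly spherical. The ball, of radius $\ell$, is pierced by a $\sigma$-vortex along the axis. For $n>n_*$ the core of this vortex is filled with $\phi$, by Witten's mechanism \cite{Witten,MZ}.

The winding $k$ is a twist of $\phi$ along this thin wire, and should cost an energy of order $k^2/\ell$. To undo it one must make $\phi$ vanish somewhere on the wire, at a cost independent of $\ell$. Persistent currents in superconducting rings are protected in a similar way \cite{JM,RS}, although there the ring is given in advance. The rest of this section turns this picture into a proof.

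Below, $c$ and $C$ denote positive constants depending only on $\beta_i$ and $n$. The same holds for the threshold implied by `$N$ large'. Integrals are over $\R^3$ unless indicated, and $B_r$ is the ball of radius $r$ about the origin. Define
\begin{equation}
\cT=\int|\nabla\phi|^2+|\nabla S|^2,\qquad \cV=\int W,\qquad F=\cT+\cV,\qquad N=\int|S|^2 .
\end{equation}
We call $N$ the norm. Since $Q=2wN$, the mass at fixed charge is
\begin{equation}
E_Q=F+w_0^2N+\frac{Q^2}{4N}.
\end{equation}
With $\mu=w^2-w_0^2$, its Euler--Lagrange equations are the field equations
\begin{align}
\Delta\phi&=\big[\tfrac12(|\phi|^2-1)+\beta_3|S|^2\big]\phi,\label{eqphi}\\
\Delta S&=\big[\tfrac12p\,(p|S|^2-1)+\beta_3|\phi|^2-\mu\big]S.\label{eqS}
\end{align}

A configuration is a pair $(\phi,S)$ of the form \eqref{ansatz} with $\phi-1\in L^6$, $S\in H^1$ and $F<\infty$. The truncation $\phi\to\phi/\max(1,|\phi|)$ strictly lowers $F$ unless $|\phi|\le1$ already. Let $\cX$ be the set of configurations with $|\phi|\le1$, let $\cX(N)$ be the subset of norm $N$, and put
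\begin{equation}
e(N)=\inf_{\cX(N)}F,\qquad \tfrac{4\pi}{3}\ell^3=pN .
\end{equation}

We need four elementary facts about $\cX$.

(a) Near the vacuum, $W\ge c\,[(1-|\phi|)^2+|S|^2]$. Away from it, the bracket is bounded by a constant times its cube. Sobolev's inequality therefore gives
\begin{equation}\label{sob}
\int(1-|\phi|)^2+|S|^2\le C(\cV+\cT^3).
\end{equation}

(b) A dilation which multiplies volumes by $\theta$ sends $(\cT,\cV,N)$ to $(\theta^{1/3}\cT,\theta\cV,\theta N)$. Hence every configuration in $\cX$ of norm $N'\le N$ satisfies
\begin{equation}\label{dil}
F\ge\frac{N'}{N}\,e(N)+\Big[1-\Big(\frac{N'}{N}\Big)^{2/3}\Big]\cT .
\end{equation}

(c) Rescaling the condensate gives
\[
F(\phi,\sqrt{1+\tau}\,S)=F+\tau\Lambda+\tfrac14p^2\tau^2\!\int|S|^4,\qquad |\Lambda|\le F+p\Big(F\int|S|^4\Big)^{1/2}.
\]
Since $p|S|^2\le1+2\sqrt W$, we have $\int|S|^4\le C(F+\int|S|^2)$. If $F\le C\ell^2$ and the norm is at most $C\ell^3$, it follows that
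\begin{equation}\label{resc}
|\Lambda|\le C\ell^{5/2},\qquad |F(\phi,\sqrt{1+\tau}\,S)-F(\phi,S)|\le C(|\tau|\ell^{5/2}+\tau^2\ell^3).
\end{equation}

(d) With $X=|\phi|$,
\begin{equation}\label{rearr}
W=\tfrac14(1-X^2)^2+\tfrac14p^2Z^4+\kappa Z^2-\beta_3(1-X^2)Z^2 ,
\end{equation}
and each term is integrable. By the Hardy--Littlewood and P\'olya--Szeg\H{o} inequalities, neither $\cV$ nor the Dirichlet integrals of $X$ and $Z$ increase when $1-X$ and $|Z|$ are replaced by their symmetric decreasing rearrangements. This holds both for the spherical rearrangement and for the rearrangement in $z$ alone.

The first lemma says that a configuration of nearly minimal energy is a ball of condensate with very few holes. Fix $0<Z_1<Z_2$ with $\beta_3Z_1^2>\frac12$ and $pZ_2^2<1$. This is possible because $s>1$.

\begin{lemma}\label{shape}
For large $N$ one has $e(N)\le C\ell^2$. Moreover, every $(\phi,S)\in\cX(N)$ with $F\le e(N)+1$ satisfies
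\begin{equation}
\int_{|x|>\ell}|S|^2\le\frac N2,\qquad \big|B_{\ell/2}\cap\{|S|\le Z_1\}\big|\le C(\ell\log\ell)^{3/2}.
\end{equation}
\end{lemma}

The proof is given in Appendix A.

\subsection{The vortex field near the axis}

A configuration of finite energy need not have values on the axis. We therefore introduce the mean value $\Phi(z)$ of $\phi$ over the unit ball $B(z)$ centred at the point $z$ of the axis. The function $\Phi$ is continuous and tends to $1$ as $z\to\pm\infty$. The next lemma provides the barrier against untwisting.

\begin{lemma}\label{wire}
There are $c_0>0$ and $\delta_0\in(0,1)$ such that the following holds for large $N$. Let $(\phi,S)\in\cX(N)$ satisfy $F\le e(N)+\delta$ with $\delta\le\delta_0$, and suppose that $S$ minimizes $F(\phi,\cdot)$ at fixed norm. Then $|S|\le C$, and $F(\cdot,S)$ has a real minimizer $X_S$ with $0<X_S\le1$ and $X_S\ge3c_0$ for $\rho\le1$. For every $(X_Sv,S)\in\cX$,
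\begin{equation}\label{LM}
F(X_Sv,S)-F(X_S,S)=\int X_S^2|\nabla v|^2+\tfrac14X_S^4(1-|v|^2)^2 .
\end{equation}
Finally, for each $z$ there is a number $u(z)$ of modulus one such that
\begin{equation}\label{barrier}
\|\phi/X_S-u(z)\|_{L^2(B(z))}\le C\sqrt\delta,\qquad\text{and}\qquad |\Phi(z)|\ge2c_0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: an upper bound for the condensate.} For $\epsilon\ge0$ put
\[
\nu=\frac p2+\epsilon,\qquad r=\sqrt\nu\,\rho,\qquad f=\frac{r}{\sqrt{r^2+n^2}},\qquad \bar Z=\frac{\sqrt{2\nu}}{p}\,f .
\]
We claim that $|S|\le\bar Z$ for any fixed $\epsilon>0$, once $N$ is large.

We may assume $Z\ge0$. The field $S$ solves \eqref{eqS} with the multiplier $\mu=\Lambda/N$, and \eqref{resc} gives $|\mu|\le C\ell^{-1/2}\le\epsilon$. The right side of \eqref{eqS} is in $L^2$, so $S\in H^2$. Thus $Z$ is H\"older continuous and vanishes on the axis and at infinity. Off the axis, with $L=-\Delta+n^2/\rho^2$,
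\[
LZ\le(\nu-\tfrac12p^2Z^2)Z .
\]
On the other hand,
\[
\frac1f\Big(-f''-\frac{f'}r+\frac{n^2f}{r^2}\Big)=\frac{3n^2}{(r^2+n^2)^2}+\frac1{r^2+n^2}+\frac{n^2-1}{r^2}\ge1-f^2 ,
\]
and $\nu-\frac12p^2\bar Z^2=\nu(1-f^2)$ lies between $0$ and $n^2/\rho^2$. For any constant $\epsilon'>0$, the function $Y=\bar Z+\epsilon'$ therefore satisfies $LY\ge(\nu-\frac12p^2\bar Z^2)Y$.

Suppose that $\theta=\sup Z/Y>1$. The supremum is attained off the axis. Near that point $Z>\bar Z$, so $L(\theta Y-Z)>0$. Since $\theta Y-Z$ is nonnegative and vanishes at the point, this contradicts the strong maximum principle. Letting $\epsilon'\to0$ proves the claim.

\emph{Step 2: a bound state.} Consider the operator $\mathcal H=-\Delta+\beta_3\bar Z^2-\frac12$. For $\epsilon=0$ its potential is $\frac12(sf^2-1)$. In the transverse plane take $\psi_q=(1+r^2/n^2)^{-q/2}$ with $q>s$. Elementary integration gives
\begin{equation}
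\int_{\R^2}|\nabla\psi_q|^2+\tfrac12(sf^2-1)\psi_q^2=\pi\Big[\frac q{q+1}-\frac{n^2}{p}\,\frac{q-s}{q(q-1)}\Big].
\end{equation}
Since $n>n_*$, this is negative for some $q$. The quadratic form stays negative if we cut off $\psi_q$ at large $\rho$, multiply it by a slowly varying cutoff in $z$, and take $\epsilon>0$ small. We fix such an $\epsilon$. Then, on some ball $B_R$ with $R\ge2$, the lowest Dirichlet eigenvalue $-\lambda$ of $\mathcal H$ is negative. Let $\psi>0$ be the eigenfunction, with $\max\psi=1$, and define $3c_0=\sqrt{2\lambda}\,\inf_{B_1}\psi$.

\emph{Step 3: a lower bound for $X_S$.} By lower semicontinuity, $F(\cdot,S)$ has a minimizer $X_S$ among real fields, and we may take $0\le X_S\le1$. It is a $C^2$ solution of \eqref{eqphi} with bounded gradient. It tends to $1$ at infinity, and it is positive by the strong maximum principle.

Let $\theta$ be the minimum of $X_S/\psi$ on $B_R$, attained at an interior point $x_0$. There $\Delta X_S\ge\theta\Delta\psi$, that is,
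\[
\tfrac12(X_S^2-1)+\beta_3Z^2\ge\beta_3\bar Z^2-\tfrac12+\lambda .
\]
By Step 1, $\theta\ge X_S(x_0)\ge\sqrt{2\lambda}$. Hence $X_S\ge3c_0$ on $B_1$. Since $\bar Z$ does not depend on $z$, the same holds on every $B(z)$.

\emph{Step 4: the barrier.} Equation \eqref{LM} is the identity of Lassoued and Mironescu \cite{LM}. To obtain it, write
\[
|\nabla(X_Sv)|^2=X_S^2|\nabla v|^2+|\nabla X_S|^2+\nabla X_S\cdot\nabla\big(X_S(|v|^2-1)\big),
\]
integrate the last term by parts, and use \eqref{eqphi}. This is allowed because $X_S$ is bounded away from zero, so that $X_S(|v|^2-1)\in H^1$.

Now take $v=\phi/X_S$. Since $F(X_S,S)\ge e(N)$, the right side of \eqref{LM} is at most $\delta$. By Step 3, $\int_{B(z)}|\nabla v|^2+(1-|v|)^2\le C\delta$. Poincar\'e's inequality gives the first part of \eqref{barrier}. It follows that $|\Phi|\ge3c_0-C\sqrt\delta$, which is at least $2c_0$ if $\delta_0$ is small.
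\end{proof}

\subsection{The winding sectors}

We can now define the sectors
\begin{equation}
\cS_k=\{(\phi,S)\in\cX:\ |\Phi|\ge c_0,\ \text{and $\Phi$ has winding $k$}\},\qquad e_k(N)=\inf_{\cS_k\cap\cX(N)}F .
\end{equation}
They restrict only $\phi$, so Lemma \ref{wire} applies to any minimizer whose energy is close to $e(N)$. To find minimizers we must show that neither norm nor winding escapes to infinity. The argument follows the concentration-compactness method \cite{Lions}.

\begin{lemma}\label{compact}
There is $\delta_1\in(0,\frac13)$ such that the following holds for large $N$. Let $\mathcal A$ be either $\cX$ or one of the $\cS_k$. Suppose that the infimum $e_{\mathcal A}$ of $F$ on $\mathcal A\cap\cX(N)$ is at most $e(N)+\delta_1$. Then every minimizing sequence has a subsequence which converges to a minimizer, in the sense that $\nabla\phi$, $S$, $\nabla S$ and $|\phi|^2+p|S|^2-1$ converge in $L^2$.
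\end{lemma}

\begin{proof}
Pass to a subsequence $(\phi_j,S_j)$ which converges to $(\phi,S)$ weakly in $H^1_{\rm loc}$ and strongly in $L^4_{\rm loc}$. We may assume that the parts of $F$ and $\cT$ outside $B_R$ converge for each integer $R$. Let $F_\infty$ and $\cT_\infty$ be the limits of these quantities as first $j\to\infty$ and then $R\to\infty$. Put $N_\infty=N-\int|S|^2$. Lower semicontinuity and Lemma \ref{shape} give
\begin{equation}\label{split}
F(\phi,S)+F_\infty\le e_{\mathcal A},\qquad N_\infty\le N/2 .
\end{equation}

Let $\chi=\min(1,(|x|-R)_+)$ and consider the outer configuration $(1-\chi(1-|\phi_j|),\,\chi S_j)$. Its norm tends to $N_\infty$ in the double limit. The errors caused by the cutoff are controlled by the $L^2$ and $L^4$ norms of $1-|\phi_j|$ and $S_j$ on the shell $R<|x|<R+1$. They vanish in the double limit, by local convergence and \eqref{sob}.

Apply \eqref{dil} to the outer configuration, and add back the nonnegative phase energy $\int_{|x|>R}|\nabla\phi_j|^2-|\nabla|\phi_j||^2$. Apply \eqref{dil} also to $(\phi,S)$. Since $1-2^{-2/3}>\frac13$, we find
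\[
F_\infty\ge\frac{N_\infty}{N}e(N)+\frac13\cT_\infty,\qquad F(\phi,S)\ge\Big(1-\frac{N_\infty}{N}\Big)e(N).
\]
Together with \eqref{split} this gives $\cT_\infty\le3\delta_1$, which has two consequences.

First, \eqref{sob} for the outer configuration yields $N_\infty\le CF_\infty\le C\ell^2$.

Second, $(\phi,S)\in\mathcal A$. Indeed, Sobolev's inequality holds outside $B_R$ with a constant independent of $R$. Thus $\|\phi_j-1\|_{L^6(|x|>R)}\le C\sqrt{\delta_1}$ for some $R$ and all large $j$. If $\delta_1$ is small, then $|\Phi_j-1|\le\frac12$ for $|z|\ge R+1$. On the remaining interval $\Phi_j\to\Phi$ uniformly. Both the bound $|\Phi_j|\ge c_0$ and the winding therefore pass to the limit.

Now restore the norm by rescaling $S$, with $\tau=N_\infty/(N-N_\infty)$. This does not leave $\mathcal A$. By \eqref{resc} and \eqref{split},
\[
e_{\mathcal A}\le F(\phi,S)+C\ell^{-1/2}N_\infty\le e_{\mathcal A}-F_\infty+C\ell^{-1/2}F_\infty .
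\]
For large $\ell$ this forces $F_\infty=N_\infty=0$, so $(\phi,S)$ is a minimizer. Finally, $F+N$ is a sum of squared $L^2$ norms of weakly convergent sequences, and it converges to its value at the limit. Each of these sequences therefore converges strongly.
\end{proof}

\subsection{$k=0$ `semitopological' vortons}

Take a minimizing sequence for $e(N)$, replace $\phi$ by $|\phi|$, and rearrange in $z$. The centrifugal term $\int n^2Z^2/\rho^2$ does not change, so by (d) the sequence is still minimizing. Lemma \ref{compact} gives a minimizer $(X,S)$ with $X$ nonnegative and nondecreasing in $|z|$. By \eqref{LM}, $X=X_S$. Thus $(X,S)\in\cS_0$ and $e_0(N)=e(N)$.

We shall need to know that $X$ is small inside the ball. Let $\chi$ equal $1$ on $B_{2\ell/5}$ and vanish outside $B_{\ell/2}$, with $0\le\chi\le1$ and $|\nabla\chi|\le10/\ell$. Multiplying \eqref{eqphi} by $\chi^2X$ gives
\[
\int|\nabla(\chi X)|^2+\big[\tfrac12(X^2-1)+\beta_3Z^2\big]\chi^2X^2=\int|\nabla\chi|^2X^2\le C\ell .
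\]
The bracket is at least $\beta_3Z_1^2-\frac12>0$ where $|Z|>Z_1$, and at least $-\frac12$ elsewhere. The cylinder $\mathcal C=\{\rho<\ell/4,\ |z|<\ell/4\}$ lies in $B_{2\ell/5}$, so Lemma \ref{shape} implies
\begin{equation}\label{expel}
\int_{\mathcal C}X^2\le C(\ell\log\ell)^{3/2}.
\end{equation}

\subsection{$k\ge1$ vortons}

We now insert a vortex ring into the region where $X$ is small.

\begin{lemma}\label{twist}
For large $N$ and $0\le k\le\ell^{1/5}$,
\begin{equation}
e_k(N)\le e(N)+Ck^2\ell^{-1/2}(\log\ell)^{5/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ge1$ and write $\zeta=\rho+iz$. Take a smooth function $\chi$ which equals $1$ on $[0,\frac32]$ and $0$ on $[2,\infty)$, and put
\[
\omega(\zeta)=\exp\big(i\chi(|\zeta|)\arg(\zeta-1)\big),\qquad \arg\in(-\pi,\pi].
\]
In the half-plane $\rho\ge0$ the branch cut lies where $\chi=1$, so $\omega$ is smooth away from $\zeta=1$. It satisfies $\omega(\zeta^*)=\omega(\zeta)^*$ and has winding one along the axis.

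For a ring radius $R\in[\ell/16,\ell/8]$ define
\[
v_R=\min(1,|\zeta-R|)\,\omega(\zeta/R)^k .
\]
Then $v_R=1$ outside $\mathcal C$, and $|\nabla v_R|\le Ck/(1+|\zeta-R|)$. On each ball $B(z)$, $v_R$ has modulus one and varies by at most $Ck/\ell$, while $X\ge3c_0$. Hence $(Xv_R,S)\in\cS_k$, where $(X,S)$ is the minimizer of Section 3.4. By \eqref{LM},
\[
e_k(N)-e(N)\le Ck^2\int_{\mathcal C}\frac{X^2}{1+(\rho-R)^2+z^2}.
\]
Averaging over $R$, we obtain
\[
e_k(N)-e(N)\le\frac{Ck^2}{\ell}\int_{\mathcal C}\frac{X^2}{1+|z|}\le\frac{Ck^2\log\ell}{\ell^2}\int_{\mathcal C}X^2 .
\]
The last step is Chebyshev's integral inequality on each vertical segment, where $X^2$ increases with $|z|$ and $1/(1+|z|)$ decreases. The lemma now follows from \eqref{expel}.
\end{proof}

The excess energy in Lemma \ref{twist}, which we call $\delta$, tends to zero uniformly for $k\le\ell^{1/5}$. For large $N$ it is below both $\delta_0$ and $\delta_1$.

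\begin{proof}[Proof of part (i) of the Theorem]
Let $M_k=\inf_{\cS_k}E_Q$. If $N\ge cQ$ and $Q$ is large, then $k\le Q^{1/16}$ implies $k\le\ell^{1/5}$, so all the lemmas apply. Choosing $N=Q$ gives $M_k\le CQ$. Along a minimizing sequence, the term $Q^2/4N$ then forces $N_j\ge cQ$, and \eqref{sob} bounds $N_j$ from above. We may assume $N_j\to N$. After rescaling $S_j$ to norm $N$ we have a minimizing sequence for $e_k(N)$. By Lemma \ref{compact}, the set
\[
\cM=\{(\phi,S)\in\cS_k:\ E_Q=M_k\}
\]
is nonempty, and compact for the convergence stated there.

Every element of $\cM$ has $F=e_k(N)\le e(N)+\delta$, so $|\Phi|\ge2c_0$ by Lemma \ref{wire}. If the vortex field of a configuration is close in $L^6$ to that of an element of $\cM$, its truncation therefore lies in $\cS_k$. We conclude that
\begin{equation}\label{local}
E_Q\ge M_k\ \text{ near $\cM$, with equality only on $\cM$.}
\end{equation}
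In particular the elements of $\cM$ solve \eqref{eqphi}, \eqref{eqS} with $w=Q/2N$. Since $|\phi|\le1$ and $|S|\le C$, they are smooth, have gradients bounded by $C$, and approach the vacuum at infinity.

The function $\phi/X_S$ is uniformly Lipschitz for $\rho\le1$. Hence \eqref{barrier} gives $|\phi/X_S-u(z)|\le C\delta^{1/5}$ at the centre of $B(z)$. So $|\phi|\ge c_0$ on the axis, and both $\phi(0,z)$ and $\Phi(z)$ have nearly the phase of $u(z)$. The winding of $\phi$ itself is therefore $k$.

Stationarity of $E_Q$ under dilations gives the virial identity
\begin{equation}\label{virial}
\cT+3\cV=3\mu N .
\end{equation}
Thus $0<\mu\le F/N\le CQ^{-1/3}$. We take $Q_0$ so large that $\mu<\kappa$. The identity \eqref{virial} also says that $\int T^i_i=0$, so the Komar mass \eqref{charges} equals $E_Q$.

The upper bound on $M_k-M_0$ is Lemma \ref{twist}, used at the norm of a $k=0$ minimizer, for which $\ell\ge cQ^{1/3}$. For $k\ge1$ the function $\phi/X_S$ is not constant, so \eqref{LM} gives $M_k>E_Q(X_S,S)\ge M_0$.
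\end{proof}

\section{Gravitating vortons}

From now on $n$, $Q$ and $k$ are fixed, and $\cM$ is the set of minimizers just found. We solve the Einstein equations in harmonic gauge and recover the gauge condition afterwards. This is a standard procedure, used for instance for rotating elastic bodies in \cite{ABS}. Here the gauge is fixed in the action, so that the reduced problem remains variational.

\subsection{The choice of variables}

For the massless fields we use the Hilbert spaces
\[
\cD=\{u\in L^6:\ \nabla u\in H^1\},\qquad \tilde\cD=L^2\cap\dot H^{-1}.
\]
The space $\cD$ is an algebra of continuous functions vanishing at infinity, and its elements act as bounded multipliers on $H^1$ and $H^2$. The Laplacian is an isomorphism from $\cD$ to $\tilde\cD$. The space $\tilde\cD$ contains $L^1\cap L^2$ and the divergences of $H^1$ vector fields.

The Goldstone mode of $\phi$ needs some care, because the square of a function in $\cD$ need not be in $L^2$. Following an idea used for the Gross--Pitaevskii equation \cite{GNT}, we write
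\begin{equation}\label{ab}
\phi=1+a-\tfrac12b^2+ib,\qquad\text{so that}\qquad |\phi|^2-1=a(2+a-b^2)+\tfrac14b^4 .
\end{equation}
The map $(a,b)\mapsto\phi$ is a diffeomorphism of the plane. The matter variables and their spaces are
\[
y=(a,b,S)\in\cB=H^2\times\cD\times H^2,\qquad \tilde\cB=L^2\times\tilde\cD\times L^2 .
\]
Gradients are taken with respect to the real $L^2$ pairing, which is continuous and nondegenerate on $\tilde\cB\times\cB$.

The set $\cM$ is a compact subset of $\cB$. Indeed, the right sides of \eqref{eqphi}, \eqref{eqS} are in $L^2$, so $a,b\in\cD$ and $S\in H^2$. Outside a ball we have $2+a-b^2\ge1$, so \eqref{ab} gives $a\in L^2$. Along a sequence in $\cM$ which converges as in Lemma \ref{compact}, the fields are uniformly bounded, and the right sides of the field equations converge in $L^2$. Then $a$ and $b$ converge in $\cD$, hence uniformly, and $S$ converges in $H^2$. By \eqref{ab}, $a$ also converges in $L^2$.

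\subsection{Elimination of the metric}

We describe the metric by $\fg^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}=\eta^{\mu\nu}+h^{\mu\nu}$, with $h$ small in $\cD$. Put $H^\mu=\partial_\nu h^{\mu\nu}$. The indices of $h$ and $H$ are moved with $\eta$. Define
\begin{align}
\cR(y,w,h)&=wQ+\int\fg^{\mu\nu}(\partial_\mu\phi^*\partial_\nu\phi+\partial_\mu\sigma^*\partial_\nu\sigma)+\sqrt{-g}\,U,\\
\cG(h)&=\int\fg^{\mu\nu}\big(\Gamma^\lambda_{\mu\gamma}\Gamma^\gamma_{\nu\lambda}-\Gamma^\lambda_{\mu\nu}\Gamma^\gamma_{\lambda\gamma}\big)-\tfrac12H_\mu H^\mu .
\end{align}
The first term of $\cG$ is the Einstein--Hilbert Lagrangian with its divergence removed. The gradients with respect to $h$ are
\begin{equation}
\partial_h\cR=\Theta_{\mu\nu},\qquad \cG'(h)=R_{\mu\nu}+\partial_{(\mu}H_{\nu)}=\tfrac12\Delta\big(h_{\mu\nu}-\tfrac12\eta_{\mu\nu}h^\lambda_\lambda\big)+O(h^2).
\end{equation}
The equation $\partial_y\cR=0$ is equivalent to \eqref{scalar}. The equation $\partial_w\cR=0$ says that the Noether charge equals $Q$.

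These functionals are smooth, and their gradients are smooth maps into $\tilde\cB$ and $\tilde\cD$. To see this, note that $P=|\phi|^2+p|S|^2-1$, its derivative $\partial_bP=b^3-2ab$, and $S$ all lie in $L^2\cap L^\infty$. The spatial derivatives of $\phi$, $S$ and $h$ lie in $H^1\subset L^2\cap L^4$. By \eqref{W}, the two integrands and $\Theta_{\mu\nu}$ are sums of products of two such functions with bounded coefficients. They therefore lie in $L^1\cap L^2$. The gradients $\partial_b\cR$ and $\cG'$ consist of terms of the same kind and divergences of $H^1$ fields, while $\partial_a\cR$ and $\partial_S\cR$ lie in $L^2$. All expressions are polynomial in $y$, $w$ and the derivatives, with coefficients analytic in $h$. The same estimates thus bound their derivatives of every order.

Write $\varepsilon=\alpha^2$. For given $y$ consider the equations
\begin{equation}\label{aux}
\partial_w\cR=0,\qquad \cG'(h)=\varepsilon\,\partial_h\cR .
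\end{equation}
At $\varepsilon=0$ they are solved by $h=0$, $w=Q/2N$, and there $\cR=E_Q$. The derivative with respect to $(w,h)$ is triangular. Its diagonal entries are $-2N$ and the isomorphism $\cG''(0)$. By the implicit function theorem and the compactness of $\cM$, \eqref{aux} has a smooth solution $w(y,\varepsilon)$, $h(y,\varepsilon)$ on a neighbourhood of $\cM\times\{0\}$.

We insert this solution and define
\begin{equation}
E^\varepsilon(y)=\cR-\varepsilon^{-1}\cG,\qquad \cF(y,\varepsilon)=\partial_y\cR .
\end{equation}
Since $h(y,0)=0$ and $\cG$ vanishes to second order at $h=0$, the function $E^\varepsilon$ is smooth across $\varepsilon=0$, with $E^0=E_Q$. Because of \eqref{aux}, its gradient is $\cF$. It remains to find a zero of $\cF$.

\subsection{Persistence of the minima}

For $y\in\cM$, the operator $A_y=D_y\cF(y,0):\cB\to\tilde\cB$ is Fredholm of index zero. Indeed, up to an operator of rank one, which comes from the variation of $w$, it is the Hessian of $F-\mu N$ at fixed $\mu$. Write this Hessian as $A^0_y+K_y$, where $A^0_y$ is the operator of the quadratic form
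\[
2\int|\nabla\delta a-b\nabla\delta b|^2+|\nabla\delta b|^2+(\delta a)^2+|\nabla\delta S|^2+(\kappa-\mu)|\delta S|^2 .
\]
Since $b$ is bounded and $\mu<\kappa$, this form is coercive on $H^1\times\dot H^1\times H^1$. Since $b$ is also Lipschitz, the Lax--Milgram theorem and $H^2$ regularity show that $A^0_y$ is an isomorphism from $\cB$ to $\tilde\cB$.

At fixed $\mu$, the remainder $K_y$ is defined for all $y\in\cB$ and depends continuously on $y$. If $y$ is smooth with compact support, $K_y$ is a first order operator with compactly supported coefficients, hence compact by Rellich's theorem. Such $y$ are dense, so $K_y$ is always compact.

The operator $A_y$ may have a kernel. The following lemma shows that this does not matter.

\begin{lemma}\label{persist}
Let $E^\varepsilon(y)$ and its gradient $\cF(y,\varepsilon)\in\tilde\cB$ be smooth near $\cM\times\{0\}$, where $\cM\subset\cB$ is compact and nonempty. Suppose that $E^0$ is constant on $\cM$ and strictly larger on the rest of a neighbourhood of $\cM$. Suppose also that $A_y=D_y\cF(y,0)$ is Fredholm of index zero for all $y\in\cM$. Then for every small $\varepsilon$ there is $y_\varepsilon$ with $\cF(y_\varepsilon,\varepsilon)=0$, and $\mathrm{dist}(y_\varepsilon,\cM)\to0$ as $\varepsilon\to0$.
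\end{lemma}

The proof is given in Appendix B. The hypothesis on $E^0$ is \eqref{local}. We thus obtain fields of charge $Q$ which solve \eqref{scalar} together with
\begin{equation}\label{fixed}
R_{\mu\nu}+\partial_{(\mu}H_{\nu)}=\alpha^2\Theta_{\mu\nu},\qquad \|h\|_{\cD}=O(\alpha^2).
\end{equation}
For small $h$ this system is elliptic with H\"older continuous leading coefficients, and it is at most quadratic in first derivatives. Starting from $H^2_{\rm loc}$, the $L^q$ estimates give $W^{2,3}_{\rm loc}$ and then $W^{2,q}_{\rm loc}$ for all finite $q$. Schauder estimates then show that the solution is smooth.

\subsection{The gauge condition and the global charges}

\begin{proof}[Proof of part (ii) of the Theorem]
We must show that $H=0$. The scalar equations imply $\nabla^\mu T_{\mu\nu}=0$. By \eqref{fixed} and the Bianchi identity, the trace reverse of $\partial_{(\mu}H_{\nu)}$ then has zero covariant divergence. For the flat metric this divergence is $\frac12\Delta H_\nu$. In general the identity therefore has the form
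\[
\Delta H_\nu=\partial_i\big(O(h)\,\partial H\big)+O(\partial h)\,\partial H .
\]
Since $H\in H^1$, we may multiply by $H_\nu$, sum over $\nu$ and integrate. This gives
\[
\|\partial H\|_{L^2}^2\le C\|h\|_{L^\infty}\|\partial H\|_{L^2}^2+C\|\partial h\|_{L^3}\|\partial H\|_{L^2}\|H\|_{L^6}\le C\|h\|_{\cD}\|\partial H\|_{L^2}^2 .
\]
Hence $H=0$ for small $\alpha$, and \eqref{fixed} reduces to the full Einstein equations \eqref{einstein}.

The metric is asymptotically flat because $h\in\cD$. As $\alpha\to0$, the field $\phi$ comes uniformly close to elements of $\cM$, which have $|\phi|\ge c_0$ on the axis and winding $k$. So $\phi$ has winding $k$ as well. The charge is $Q$ by \eqref{aux}, and $J=nQ$. Finally, the integrand of $M$ in \eqref{charges} is a continuous function of $(y,w,h)$ with values in $L^1$. Thus $M$ is finite and tends to $M_k$. Only finitely many $k$ occur for a given $Q$, so one value of $\alpha_0$ serves for all of them.
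\end{proof}

\section{Discussion and conclusions}

We have proved that the global Witten model possesses vortons of every vortex winding, both in flat space and in general relativity. The numerical solutions of \cite{KRS}, with $k=0$ and $k=1$, thus belong to the first two of infinitely many winding sectors, all of which contain solutions. The couplings need not be close to the sigma model limit from which those $k=1$ solutions were obtained. It is enough that \eqref{couplings} holds and that $n>n_*$.

The theorem also gives a strong form of nonuniqueness, different from the two solutions of equal frequency found in \cite{KRS}. For large $Q$ and $\alpha<\alpha_0$, more than $Q^{1/16}$ solitons have the same $Q$ and $J$. By \eqref{bounds}, their flat space masses differ by at most $CQ^{-1/24}(\log Q)^{5/2}$, which tends to zero. This agrees with the very small mass difference between $k=0$ and $k=1$ observed in \cite{GRV}.

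The result has clear limits. The constants $Q_0$ and $\alpha_0$ are not explicit. The metrics are close to flat, so they have neither horizons nor ergoregions. The spirals, ergoregions and maximal value of $\alpha$ reported in \cite{KRS} remain numerical findings. Our solutions are thick vortons, and the existence of thin ones is not addressed. We have shown local minimality only in flat space and within the ansatz, which does not exclude the non-axial instabilities seen in \cite{BS,GRV}.

Two further questions seem within reach. One is whether, for $k\ge2$, the field $\phi$ vanishes on $k$ separate circles. The other is the extension to the gauged model, where the limit of small gauge coupling is singular because the Goldstone mode is absorbed by the vector field.

\appendix

\section{The shape of the condensate}

Here we prove Lemma \ref{shape}. Write $F_0(X,Z)=\int|\nabla X|^2+|\nabla Z|^2+W$ for the energy without the centrifugal term.

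\emph{Step 1: the cost of rotation.} Let $X,Z$ be spherically symmetric, with $0\le X\le1$, $0\le Z\le2/\sqrt p$ and $Z$ nonincreasing. Assume $F_0\le C\ell^2$ and $N-C\ell^2\le\int Z^2\le N$. We claim that
\begin{equation}\label{drill}
e(N)\le F_0(X,Z)+C\ell\log\ell .
\end{equation}
Monotonicity gives $Z^2\le C\min(1,\ell^3/|x|^3)$, so $\int Z^2dz\le C\ell$ on every vertical line. Treating $\rho<\ell$ and $\rho>\ell$ separately, we get $\int Z^2\min(1,\rho^{-2})\le C\ell\log\ell$.

Now take $S=\min(1,\rho)Ze^{in\varphi}$. The cross term in $|\nabla S|^2$ is nonpositive because $\partial_\rho Z\le0$. Also $\partial W/\partial Z^2\ge-p/2$. Hence
\[
F(X,S)\le F_0+\Big(1+\frac p2\Big)\int_{\rho<1}Z^2+n^2\int Z^2\min(1,\rho^{-2})\le F_0+C\ell\log\ell .
\]
A dilation by a factor $1+O(1/\ell)$ restores the norm $N$ at a cost $O(\ell)$. This proves \eqref{drill}. The choice $X=\min(1,(|x|-\ell+1)_+)$, $Z=(1-X)/\sqrt p$ gives $e(N)\le C\ell^2$.

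\emph{Step 2: rearrangement.} Let $(\phi,S)$ be as in the lemma, and put $X=|\phi|$, $Z=|S|$. Let $Z^\star$ be the spherical rearrangement of $Z$, and set $d=\int|\nabla Z|^2-\int|\nabla Z^\star|^2$. By \eqref{rearr}, the rearranged pair has $F_0\le e(N)+1-d$.

Cutting $Z^\star$ off at the height $2/\sqrt p$ does not increase $F_0$. It lowers the norm by at most $C\ell^2$, because $W\ge cZ^2$ above that height. Then \eqref{drill} gives $d\le C\ell\log\ell$.

\emph{Step 3: a good level set.} Let $m(t)$ and $\Pi(t)$ be the volume and perimeter of $\Omega_t=\{Z>t\}$. Let $\Pi_0(m)=(36\pi m^2)^{1/3}$ be the perimeter of a ball of volume $m$.

We have $Z^2\le CW$ where $Z\le Z_2$, and $|pZ^2-1|\le C\sqrt W$ where $Z\ge Z_1$. Also $m(Z_1)\le C\ell^3$. For $Z_1<t<Z_2$ the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{vol}
\int|pZ^2-1_{\Omega_t}|\le C\ell^{5/2},\qquad m(t)=\tfrac{4\pi}3\ell^3+O(\ell^{5/2}).
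\end{equation}
The coarea proof of the P\'olya--Szeg\H{o} inequality \cite{BZ,CF} shows that
\[
\int|\nabla Z|^2\ge\int_0^{\sup Z}\frac{\Pi(t)^2}{-m'(t)}\,dt,\qquad \int|\nabla Z^\star|^2=\int_0^{\sup Z}\frac{\Pi_0(m(t))^2}{-m'(t)}\,dt .
\]
Moreover $W\ge c$ where $Z_1\le Z\le Z_2$. Since $\Pi\ge\Pi_0(m)$, we obtain
\[
\int_{Z_1}^{Z_2}\frac{\Pi^2-\Pi_0(m)^2}{-m'}\,dt\le d\le C\ell\log\ell,\qquad \int_{Z_1}^{Z_2}(-m')\,dt\le C\ell^2 .
\]
At some level $t\in(Z_1,Z_2)$ both integrands are at most three times their mean values. There $\Pi^2-\Pi_0(m)^2\le C\ell^3\log\ell$, while $\Pi_0(m)\ge c\ell^2$ by \eqref{vol}. So $\Omega=\Omega_t$ has the isoperimetric deficit
\[
D=\mathrm{Per}(\Omega)-\Pi_0(|\Omega|)\le C\ell\log\ell .
\]

\emph{Step 4: the level set is nearly a ball.} The quantitative isoperimetric inequality \cite{FMP} states that there is a ball $B$ of volume $|\Omega|$ with
\[
|\Omega\,\triangle\, B|\le C|\Omega|\,\big(D/\Pi_0(|\Omega|)\big)^{1/2}.
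\]
The right side is $o(\ell^3)$. Since $\Omega$ is invariant under $x\to-x$, the centre of $B$ is at distance $o(\ell)$ from the origin. Hence $|\Omega\,\triangle\,B_\ell|=o(\ell^3)$. With \eqref{vol}, this proves the bound on $\int_{|x|>\ell}|S|^2$.

\emph{Step 5: the holes.} Put $v(r)=|B_r\setminus\Omega|$. For almost every $r$,
\[
\mathrm{Per}(\Omega\cup B_r)+\mathrm{Per}(B_r\setminus\Omega)=\mathrm{Per}(\Omega)+2v'(r).
\]
The isoperimetric inequality, applied to both sets on the left, gives $\Pi_0(v)\le D+2v'$.

Suppose that $\Pi_0(v(\ell/2))>2D$. Then $v'\ge\frac14\Pi_0(v)$ for $r>\ell/2$, and integration gives $v(\ell)\ge c\ell^3$. This contradicts Step 4. Therefore $v(\ell/2)\le CD^{3/2}$. Since $\{Z\le Z_1\}$ is disjoint from $\Omega$, the lemma follows. \qed

\section{The finite dimensional reduction}

Here we prove Lemma \ref{persist}, by a Lyapunov--Schmidt reduction carried out along all of $\cM$ at once. Choose linearly independent $l_1,l_2,\dots\in\tilde\cB$ with dense span. They separate the points of $\cB$. Put $\pi_dy=(\langle l_1,y\rangle,\dots,\langle l_d,y\rangle)$.

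We claim that, for large $d$, the map $\pi_d$ is injective on $\cM$ and on $\ker A_y$ for every $y\in\cM$. Otherwise, for arbitrarily large $d$, there is a unit vector $v_d$ with $\pi_dv_d=0$ which is either a normalized difference of two points of $\cM$ or a kernel element at a point of $\cM$. Along a subsequence these points converge to some $y\in\cM$. In the first case the two limits coincide, because the $l_i$ separate points. Since $\cF(\cdot,0)$ is $C^1$ and vanishes on $\cM$, we get $A_yv_d\to0$ in both cases. As $A_y$ is Fredholm, a subsequence of $v_d$ converges. The limit is a unit vector annihilated by all $l_i$, which is impossible.

Fix such a $d$, write $\pi=\pi_d$, and consider
\[
\Xi(y,\lambda,\varepsilon)=\Big(\cF(y,\varepsilon)-\sum_{i=1}^d\lambda_il_i,\ \pi y,\ \varepsilon\Big),\qquad\lambda\in\R^d .
\]
At a point $(y,0,0)$ with $y\in\cM$, the derivative of $\Xi$ is Fredholm of index zero. An element of its kernel has $\delta\varepsilon=0$, $\pi\delta y=0$ and $A_y\delta y=\sum\delta\lambda_il_i$. Then $\langle A_y\delta y,\delta y\rangle=0$. Since $A_y$ is the Hessian at a minimum, it is symmetric and nonnegative, so $A_y\delta y=0$. By the choice of $d$, we get $\delta y=0$ and then $\delta\lambda=0$. The derivative is therefore invertible.

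The map $\Xi$ is also injective on the compact set $\cM\times\{0\}\times\{0\}$. Hence it is a diffeomorphism on a neighbourhood of this set. For $\xi$ in a small compact neighbourhood $\mathcal K$ of $\pi\cM$, and for small $\varepsilon$, we obtain smooth functions $y(\xi,\varepsilon)$ and $\lambda(\xi,\varepsilon)$ with
\[
\cF(y,\varepsilon)=\sum\lambda_il_i,\qquad \pi y=\xi .
\]
Moreover $y(\pi y_0,0)=y_0$ for $y_0\in\cM$.

The function $f_\varepsilon(\xi)=E^\varepsilon(y(\xi,\varepsilon))$ has gradient $\lambda(\xi,\varepsilon)$. If $\mathcal K$ is small enough, $f_0$ attains its minimum on $\mathcal K$ exactly on $\pi\cM$. Since $f_\varepsilon\to f_0$ uniformly, the minimum points of $f_\varepsilon$ approach $\pi\cM$. For small $\varepsilon$ they lie in the interior of $\mathcal K$, so $\lambda=0$ there. The corresponding $y$ is the required zero of $\cF$. \qed

\end{document}
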